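# The density functional theory of classical fluids in an infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a finite volume, the strict convexity of $\log\Xi$ implies that the density profile of a classical fluid determines the external potential. We examine this statement in an infinite volume, for locally stable interactions of finite range, at any temperature and density. Two bounded activities $z,z'$ which produce the same profile satisfy $\int(z-z')^2\le CL^{d-1}$ on every cube of side $L$, and they coincide if $d=1$. In every dimension $d\ge2$ this exponent is optimal and uniqueness is false: we construct two pure phases of hard spheres which have different external potentials and the same profile. For soft interactions, the Legendre duality between $\log\Xi$ and the free energy holds separately in each pure phase. It follows that any two pure phases of equal density destroy uniqueness, even among bounded potentials. This occurs for an interaction invariant under all isometries.

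KEY WORDS: Density functional theory; Gibbs states; Convex analysis; Hard spheres.

## I. INTRODUCTION

The density functional theory (DFT) of classical fluids rests on the Hohenberg–Kohn–Mermin theorem: at a given temperature, the density $\rho$ determines the generalized potential $u=\beta\mu-\beta\varphi$ [1,2]. Caillol [3] derived it from convex analysis. In a finite volume $\log\Xi[u]$ is strictly convex and the intrinsic free energy is its Legendre transform, so that each is given by a variational principle with at most one solution. He discussed the thermodynamic limit only for homogeneous systems. Yet DFT is mostly applied to infinite inhomogeneous systems, often at phase coexistence.

Existence and uniqueness of the potential were proved for finite systems by Chayes, Chayes and Lieb [4,5]. Percus [6] solved the case of hard rods. Jansen, Kuna and Tsagkarogiannis [7] inverted the density–activity relation by a series which converges for small bounded densities. Jex, Lewin and Madsen [8] obtained universal bounds on the free energy and justified the local density approximation. For translation invariant systems, uniqueness theorems follow from the thermodynamic variational principle [9,10]. To our knowledge, it has not been decided whether the density of an infinite inhomogeneous fluid determines its potential.

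In this paper we show that it does not, and we find the exact order of the ambiguity.

* Strict convexity survives up to a surface term, with explicit constants (Theorem I). This gives uniqueness in one dimension and for periodic potentials.
* For soft interactions, the two variational principles survive inside each pure phase, and the resulting free energy determines the phase (Theorem II). Two pure phases of equal density therefore lead to non-uniqueness (Theorem III).
* Uniqueness fails for hard spheres in every dimension $d\ge2$, even for pure phases, and the surface order is attained (Theorem IV). It also fails with bounded potentials, for a many-body interaction invariant under all isometries (Theorem V).

Section II fixes the notation. Section III contains the results on convexity and Legendre transforms, and Sec. IV the counterexamples. We conclude in Sec. V. Some exact transformations of spin models are proved in the appendix.

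## II. THE GRAND PARTITION FUNCTION AND THE GIBBS STATES

We absorb $\beta$ in the potential energy $W$ and set the thermal wavelength to 1. We assume that $W(\emptyset)=W(\{x\})=0$, and that $W$ stays finite when a particle is removed. A configuration $\omega$ is a locally finite subset of $\mathbb R^d$ whose finite subsets have finite energy. We write $\langle\hat\rho|h\rangle=\sum_{x\in\omega}h(x)$ and $\langle\rho|h\rangle=\int\rho h$. The insertion factor is
$$\kappa(x|\omega)=\exp\big(W(\omega)-W(\omega\cup\{x\})\big).$$

Throughout, we assume that there are constants $K\ge1$ and $R$ such that *$\kappa\le K$, and $\kappa(x|\omega)$ depends only on the particles in the ball $B(x,R)$*. This covers hard spheres, repulsive pair potentials of finite range, and hard cores with a bounded tail of finite range. We call the interaction *soft* if, moreover,
$$\kappa(x|\omega)\ge K^{-1-N},\qquad N=\#\big(\omega\cap B(x,R)\big).\tag{2.1}$$
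Bounded repulsive pair potentials of finite range are soft.

The activity $z=e^u$ satisfies $0\le z\le M$ for some $M<\infty$. It vanishes where $\varphi=+\infty$. For a bounded volume $\Lambda$ and a configuration $\bar\omega$ outside $\Lambda$, the grand partition function is
$$\Xi_\Lambda^{\bar\omega}[z]=\sum_{N\ge0}\frac1{N!}\int_{\Lambda^N}\prod_{i=1}^N z(x_i)\,\kappa(x_i|\bar\omega\cup\{x_1,\dots,x_{i-1}\})\,dx_i .$$

A *Gibbs state* is a probability whose conditional law in every $\Lambda$, given the exterior, is the corresponding grand-canonical measure. This is the Dobrushin–Lanford–Ruelle (DLR) condition. A Gibbs state is a *pure phase* if it is trivial on the events at infinity. Every Gibbs state is a mixture of pure phases [11].

Gibbs states are characterized by the Georgii–Nguyen–Zessin identity [12]
$$\Big\langle\sum_{x\in\omega}F(x,\omega\setminus\{x\})\Big\rangle=\int z(x)\,\big\langle\kappa(x|\omega)F(x,\omega)\big\rangle\,dx .\tag{2.2}$$
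It also holds for the grand-canonical measures in $\Lambda$, with $x$ restricted to $\Lambda$. In particular,
$$\rho(x)=z(x)\langle\kappa(x|\omega)\rangle.\tag{2.3}$$
Since $\Xi_D^{\bar\omega}\le\exp(K\int_Dz)$, we have
$$\text{Prob}(D\text{ is empty}\mid\text{exterior of }D)\ge e^{-KM|D|}.\tag{2.4}$$
With $a=KM|B(0,R)|$, this gives
$$e^{-a}z\le\rho\le Kz.\tag{2.5}$$

We shall use the following standard *compactness property*. Let $P_n$ satisfy the DLR condition, with activities $z_n\le M$, in volumes which exhaust $\mathbb R^d$. In a fixed bounded set, the $N$-particle probability densities of $P_n$ are eventually at most $(KM)^N/N!$. By weak-* compactness and a diagonal argument, a subsequence converges on all bounded local observables. If $z_n\to z$ almost everywhere, (2.2) passes to the limit, which is thus a Gibbs state for $z$.

## III. CONVEXITY AND LEGENDRE TRANSFORMATIONS

### A. Strict convexity up to a surface term

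Let $\Lambda^-=\{x:B(x,R)\subset\Lambda\}$.

**Theorem I.** *Let $P,P'$ be Gibbs states with activities $z,z'\le M$ and densities $\rho,\rho'$. If $z'=ze^h$ with $h$ bounded, then for every bounded $\Lambda$*
$$\frac{e^{-a}}{1+a}\int_{\Lambda^-}(z'-z)h\;\le\;\int_\Lambda(\rho'-\rho)h+K\int_{\Lambda\setminus\Lambda^-}(z+z').\tag{3.1}$$
*If $\rho=\rho'$, such an $h$ exists, and every cube $\Delta$ of side $L\ge1$ satisfies*
$$\int_\Delta(z-z')^2\le C(K,M,R,d)\,L^{d-1}.\tag{3.2}$$
*In that case $z=z'$ almost everywhere if $d=1$, or if $z-z'$ is periodic or almost periodic.*

*Proof.* We begin with a variance bound of Ginibre's type [13], obtained from (2.2) as in Ref. [14]. Consider a grand-canonical measure in $\Lambda$ with activity $y\le M$ and density $r$. Put
$$X=\sum_{x\in\omega\cap\Lambda}h(x),\qquad Y=X-\int_\Lambda h(x)y(x)\kappa(x|\omega)\,dx.$$
Equation (2.2) gives $\langle Y\rangle=0$, $\langle XY\rangle=\int_\Lambda h^2r$ and
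$$\langle Y^2\rangle=\int_\Lambda h^2r+\iint_{\Lambda^2} h(x)h(x')y(x)y(x')D(x,x')\,dx\,dx',$$
where
$$D(x,x')=\big\langle\kappa(x|\omega)\,[\kappa(x'|\omega)-\kappa(x'|\omega\cup\{x\})]\big\rangle.$$
The kernel $D$ is symmetric, vanishes for $|x-x'|>R$, and satisfies $|D|\le K\langle\kappa(x|\omega)\rangle$. Hence $\langle Y^2\rangle\le(1+a)\int_\Lambda h^2r$. The Cauchy–Schwarz inequality and (2.4) yield
$$\operatorname{Var}X\ge\frac1{1+a}\int_\Lambda h^2r\ge\frac{e^{-a}}{1+a}\int_{\Lambda^-}h^2y.\tag{3.3}$$

Let now $z_t=ze^{th}$ and $f_{\bar\omega}(t)=\log\Xi^{\bar\omega}_\Lambda[z_t]$, so that $f''_{\bar\omega}$ is the variance in (3.3) with $y=z_t$. Put $\Phi(\bar\omega)=f_{\bar\omega}(1)-f_{\bar\omega}(0)$. Taylor's formula gives
$$\Phi-f'(0)=\int_0^1(1-t)f''\,dt,\qquad f'(1)-\Phi=\int_0^1t\,f''\,dt.$$
We average the first identity over $\bar\omega$ with $P$, average the second with $P'$, and add. The DLR condition gives $\langle f'(0)\rangle_P=\int_\Lambda\rho h$ and $\langle f'(1)\rangle_{P'}=\int_\Lambda\rho'h$. Since $\int_0^1h^2z_t\,dt=(z'-z)h$, we obtain
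$$\frac{e^{-a}}{1+a}\int_{\Lambda^-}(z'-z)h\le\int_\Lambda(\rho'-\rho)h+\langle\Phi\rangle_P-\langle\Phi\rangle_{P'}.\tag{3.4}$$
Inserting first the particles of $\Lambda^-$, which do not feel $\bar\omega$, we see that
$$\Xi_{\Lambda^-}^{\emptyset}[y]\le\Xi_\Lambda^{\bar\omega}[y]\le\Xi^{\emptyset}_{\Lambda^-}[y]\exp\Big(K\int_{\Lambda\setminus\Lambda^-}y\Big).$$
The oscillation of $\Phi$ is therefore at most $K\int_{\Lambda\setminus\Lambda^-}(z+z')$. This proves (3.1).

If $\rho=\rho'$, then (2.5) shows that $z'=ze^h$ with $|h|\le a+\log K$. As $(z'-z)^2\le M(z'-z)h$, we get (3.2). A nonnegative periodic or almost periodic function of mean zero vanishes, which settles these two cases.

Finally let $d=1$ and $\Lambda=[-L,L]$. By (3.2), $z-z'\in L^2(\mathbb R)$. We have
$$\Phi(\bar\omega)=\int_0^1dt\int_\Lambda hz_t\,\langle\kappa(x|\omega)\rangle_{\bar\omega,t}\,dx .$$
Suppose that $\Lambda$ contains $n$ disjoint intervals of length $R$ on each side of $[x-R,x+R]$. Draw two independent configurations with two different boundary conditions. By (2.4), with probability at least $1-2(1-e^{-a})^n$, some interval on each side is empty in both configurations. Condition on the two outermost such intervals. Between them the two configurations then have the same law.

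Thus $\langle\kappa(x|\omega)\rangle_{\bar\omega,t}$ varies with $\bar\omega$ by at most $2K(1-e^{-a})^n$. For some constants $C,c>0$, the oscillation of $\Phi$ is consequently at most
$$C\int_\Lambda|z'-z|\,e^{-c(L-|x|)}dx.$$
This tends to 0 because $z-z'\in L^2$, and (3.4) gives $z=z'$. QED

### B. The free energy of a pure phase as a Legendre transform

In the rest of this section the interaction is soft, and $P$ is a pure phase for a bounded potential $u=\log z$. Its density $\rho$ is bounded above and away from zero. Let $\mathcal D$ be the convex set of bounded, compactly supported functions $\eta$ such that $\inf(\rho+\eta)>0$.

For a cube $\Lambda$, a bounded $h$ supported in $\Lambda$, and $\eta\in\mathcal D$ supported in $\Lambda$, define
$$\Psi_\Lambda[h]=\Big\langle\log\frac{\Xi^{\bar\omega}_\Lambda[ze^h]}{\Xi^{\bar\omega}_\Lambda[z]}\Big\rangle_P,\qquad
\mathcal A_\Lambda[\eta]=\sup_h\big(\langle\rho+\eta|h\rangle-\Psi_\Lambda[h]\big).\tag{3.5}$$
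This is the dual principle of Ref. [3], with boundary conditions drawn from $P$. The number $\mathcal A_\Lambda[\eta]$ is the grand potential, in units of $kT$, needed to impose the profile $\rho+\eta$. We denote relative entropy by $H$.

**Theorem II.** *For $\eta\in\mathcal D$ the supremum in (3.5) is attained, and $\mathcal A_\Lambda[\eta]$ decreases to a limit $\mathcal A_P[\eta]\ge0$ as $\Lambda\uparrow\mathbb R^d$. The functional $\mathcal A_P$ is convex, and for every bounded $h$ of compact support*
$$\log\big\langle e^{\langle\hat\rho|h\rangle}\big\rangle_P=\sup_{\eta\in\mathcal D}\big(\langle\rho+\eta|h\rangle-\mathcal A_P[\eta]\big).\tag{3.6}$$
*Moreover $\rho+\eta$ is the density of a pure phase $Q$ with a bounded potential and $H(Q|P)\le\mathcal A_P[\eta]$.*

*Proof.* For an activity $y$ on $\Lambda$, let $Q_y$ be the following measure: draw $\bar\omega$ from $P$, then fill $\Lambda$ with the grand-canonical measure of activity $y$. Put $r=\rho+\eta$, let $r_+$ bound both $r$ and $\rho$, and put $K'=K^{1+r_+|B(0,R)|}$. On the set $\{0\le y\le2K'r_+\}\subset L^\infty(\Lambda)$, consider the map
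$$y\mapsto\min\Big(2K'r_+,\ \frac{r(x)}{\langle\kappa(x|\omega)\rangle_{Q_y}}\Big).$$
If a sequence converges weak-* in this set, so do its tensor powers. The grand-canonical series then show that $\langle\kappa(x|\omega)\rangle_{Q_y}$ converges for each $x$. The map is therefore weak-* continuous, and it has a fixed point by the Schauder–Tychonoff theorem.

At the fixed point, (2.3) shows that $Q_y$ has density at most $r$. Jensen's inequality and (2.1) then give $\langle\kappa\rangle_{Q_y}\ge1/K'$, so the minimum is attained by its second argument. Thus $Q_y$ has density $r$, and $r/K\le y\le K'r$. We denote this measure by $Q_\Lambda$ and put $h_\Lambda=\log(y/z)$. The functions $h_\Lambda$ are bounded uniformly in $\Lambda$.

Let $Q$ be any probability of density $r$ which has the same marginal as $P$ outside $\Lambda$. The Gibbs inequality, applied for each $\bar\omega$, gives
$$H(Q|P)\ge\langle r|h\rangle-\Psi_\Lambda[h],$$
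with equality for $Q=Q_\Lambda$ and $h=h_\Lambda$. Hence $h_\Lambda$ is a maximizer in (3.5), and
$$\mathcal A_\Lambda[\eta]=H(Q_\Lambda|P)=\min_QH(Q|P).$$
In other words, $Q_\Lambda$ is an entropy projection in the sense of Csiszár [15]. The minimum decreases when $\Lambda$ grows. Convexity follows from (3.5) and passes to the limit.

By compactness, any sequence of cubes $\Lambda\uparrow\mathbb R^d$ has a subsequence along which $Q_\Lambda$ converges to some $Q$. Then $ze^{h_\Lambda}=r/\langle\kappa\rangle_{Q_\Lambda}$ converges almost everywhere. So $Q$ is a Gibbs state of density $r$ with a bounded potential. By lower semicontinuity, $H(Q|P)\le\mathcal A_P[\eta]<\infty$. Thus $Q$ is absolutely continuous with respect to $P$, and it is trivial at infinity.

It remains to prove (3.6). The Gibbs inequality gives
$$\log\langle e^{\langle\hat\rho|h\rangle}\rangle_P\ge\langle\rho+\eta|h\rangle-H(Q_\Lambda|P),$$
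and we let $\Lambda\uparrow\mathbb R^d$. Conversely, for $\Lambda\supset\operatorname{supp}h$, let $\rho+\eta_\Lambda$ be the density of $Q_{ze^h}$. By (2.1) and (2.3), $\eta_\Lambda\in\mathcal D$, and
$$\langle\rho+\eta_\Lambda|h\rangle-\mathcal A_P[\eta_\Lambda]\ge\langle\rho+\eta_\Lambda|h\rangle-\mathcal A_\Lambda[\eta_\Lambda]=\Psi_\Lambda[h].\tag{3.7}$$
The ratio in (3.5) is the conditional expectation of $e^{\langle\hat\rho|h\rangle}$ given the exterior of $\Lambda$. It lies between two positive constants independent of $\Lambda$. Since $P$ is pure, it converges to $\langle e^{\langle\hat\rho|h\rangle}\rangle_P$ by the backward martingale theorem. Hence $\Psi_\Lambda[h]$ tends to the left side of (3.6). QED

### C. Two phases of equal density

**Theorem III.** *Suppose that a soft interaction has two distinct pure phases $P,P'$ with the same bounded potential and the same density $\rho$. Then for every $\delta>0$ there is an $\eta\in\mathcal D$, with $\|\eta\|_\infty\le\delta$, such that $\rho+\eta$ is the density of two pure phases with different bounded potentials.*

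*Proof.* Assume the contrary for some $\delta$, and let $\eta\in\mathcal D$ with $\|\eta\|_\infty\le\delta$. For $0\le t\le1$, let $h_{\Lambda,t}$ and $h'_{\Lambda,t}$ be the maximizers associated with $t\eta$ in the phases $P$ and $P'$. They are uniformly bounded.

Fix $t$. Every sequence of cubes has a subsequence along which $u+h_{\Lambda,t}$ and $u+h'_{\Lambda,t}$ converge to the potentials of two pure phases of density $\rho+t\eta$. By assumption these limits are equal. Hence $\langle\eta|h_{\Lambda,t}-h'_{\Lambda,t}\rangle\to0$.

By (3.5), $\langle\eta|h_{\Lambda,t}\rangle$ is a subgradient of the convex function $t\mapsto\mathcal A_\Lambda[t\eta]$, which vanishes at $t=0$. Therefore
$$\mathcal A_\Lambda[\eta]=\int_0^1\langle\eta|h_{\Lambda,t}\rangle\,dt,$$
and likewise for $P'$. Dominated convergence gives $\mathcal A_P[\eta]=\mathcal A_{P'}[\eta]$.

Now take $h=\varepsilon g$, with $g$ bounded and of compact support, and consider the functions $\eta_\Lambda$ of (3.7). They are uniformly bounded for $|\varepsilon|\le1$. Jensen's inequality gives $\Psi_\Lambda[h]\ge\langle\rho|h\rangle$, so that
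$$H(Q_{ze^h}|P)\le\langle\eta_\Lambda|h\rangle=O(|\varepsilon|).$$
By Pinsker's inequality and (2.3), $\|\eta_\Lambda\|_\infty=O(|\varepsilon|^{1/2})$, uniformly in $\Lambda$.

For small $\varepsilon$ the supremum in (3.6) may thus be restricted to $\|\eta\|_\infty\le\delta$, in both phases. So $\langle e^{\varepsilon\langle\hat\rho|g\rangle}\rangle$ takes the same value in $P$ and $P'$. By analyticity this holds for all $\varepsilon$. The Laplace functional determines a point process, so $P=P'$, a contradiction. QED

## IV. FAILURE OF UNIQUENESS

### A. Hard spheres

**Theorem IV.** *Consider hard spheres of diameter 1 in $\mathbb R^d$, $d\ge2$. There exist bounded smooth activities $z\ne z'$, and pure phases $P$ for $z$ and $P'$ for $z'$, which have the same density. One can arrange either of the following:*

* *$z-z'$ has compact support;*
* *$z=z'$ outside a slab, and $\int_{[-L,L]^d}(z-z')^2\ge cL^{d-1}$ for some $c>0$ and all large $L$.*

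The activity will confine the spheres to small traps, whose occupation numbers form a spin model. This model has an Ising order parameter which no one-particle average detects. We use Wegner's gauge symmetry [16] and Fisher's decoration transformations [17]. Related gadgets appear in the theory of universal spin models [18] and of unit disk graphs [19]. The rules (a)–(e) invoked below are proved in the appendix. They are exact, and by the lemma given there they map pure phases to pure phases.

*Proof.* Let first $d=2$. All spins take the values $\pm1$. A *coupling* is a term in the exponent of the Boltzmann weight.

*Step 1. An Ising model.* Let $S$ be a subset of the line $\{0\}\times\mathbb Z$, and let $\tanh j=1/8$. On $\mathbb Z^2$ consider the weight
$$\exp\Big(3\sum_{|x-y|=1}s_xs_y-j\sum_{x\in S}s_x\Big),$$
each bond being counted once. The state obtained with $+$ boundary conditions is pure, by the FKG inequality [11]. A contour of length $n$ encloses at most $n/2$ sites of $S$, so its probability is at most $e^{-(6-j)n}$. The Peierls argument gives
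$$\text{Prob}(s_x=-1)\le\sum_{n\ge4}n3^ne^{-5n}<\tfrac1{10}.\tag{4.1}$$

*Step 2. Hiding the order parameter.* Introduce independent uniform spins $\sigma_x$, and put $\tau_x=s_x\sigma_x$. Add a spin $b_e$ on each bond $e=\{x,y\}$, and consider the weight
$$\exp\Big(G\sum_e b_e(\sigma_x\sigma_y+\tau_x\tau_y)-j\sum_{x\in S}\sigma_x\tau_x\Big),\qquad\cosh2G=e^6.\tag{4.2}$$
Summing over the $b_e$ gives back the Ising model, so Step 1 provides a pure phase of (4.2).

The *gauge transformation* $g_x$ flips $\sigma_x$, $\tau_x$ and the four $b_e$ with $x\in e$. It preserves every coupling. The transformation $\Theta$ flips all the $\tau_x$. It preserves the triple couplings and reverses $j$.

For $x\in S$, we use rule (a) to replace $-j\sigma_x\tau_x$ by
$$G_0\sigma_xp_x-Jp_xq_x+G_0q_x\tau_x,\qquad\tanh^2G_0=\tfrac12,\quad\tanh J=\tfrac14.$$
We call the middle coupling a *probe*. Conditionally on $s_x$, the mean of $p_xq_x$ is $(\frac12s_x-\frac14)/(1-\frac18s_x)$, which equals $2/7$ or $-2/3$. By (4.1),
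$$c_x=\langle p_xq_x\rangle\in[\tfrac16,\tfrac27].\tag{4.3}$$

*Step 3. Making the model planar.* Each spin receives a *label*, which is a monomial in the $\sigma,\tau,b$. These spins are their own labels, and the labels of $p_x$ and $q_x$ are $\sigma_x$ and $\tau_x$. By rule (a), we let each triple coupling act on three new copies of its spins. Each copy is joined to the original by a positive pair coupling, called a *wire*, and carries the same label.

Draw $\sigma_x$ just above the point $x$ and $\tau_x$ just below it, leaving room for a probe between them. Draw the $\sigma$-triple of $e$ one unit above the midpoint of $e$, and the $\tau$-triple one unit below it. Draw the wires as straight segments, and put the triples and the $b_e$ in general position, periodically. There are then finitely many crossings per period, and none involves a probe or its two wires.

Wires with the same label do not cross. The wires from $\sigma_x$ to its triples go upwards and those from $\tau_x$ go downwards, so they do not cross either. Hence, whenever two wires with labels $\ell,\ell'$ cross, the product $\ell\ell'$ is *not gauge invariant*.

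By rule (a), we subdivide the wires so that the two segments at each crossing have the same large coupling. By rule (b), we replace the crossing with four triple couplings around a new spin of label $\ell\ell'$. Each new triple is again given its own copies. We have obtained a planar network of labelled spins, and a pure phase $\nu$ of this network.

Let $g_x$ and $\Theta$ act on each spin as they act on its label. The construction ensures that:

1. no label is gauge invariant;
2. every coupling is invariant under all the $g_x$;
3. every coupling other than a probe is invariant under $\Theta$.

Thus $\nu'=\Theta\nu$ is a pure phase of the same network with $J$ replaced by $-J$.

Each $g_x$ flips finitely many spins and preserves the weights, so it preserves $\nu$ and $\nu'$. By property 1, every spin has mean zero. By property 2, so does the product of any two spins of a triple. The joint law of the spins of a coupling is therefore determined by the mean of their product. Property 3 now gives the essential fact:

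$(\ast)$ *The spins of any coupling other than a probe have the same joint law under $\nu$ and $\nu'$. The spins $p_x,q_x$ of a probe have mean zero, and their correlation is $c_x$ under $\nu$ and $-c_x$ under $\nu'$.*

*Step 4. Passing to hard disks.* By rule (c), we replace each triple by pair couplings and fields, using one unlabelled spin. The resulting graph is planar and has degrees at most 5. It is periodic if we draw a probe at every site. The probes at sites outside $S$, with their two wires, will receive activity zero.

Deform the drawing periodically so that the edges are smooth, are straight near their ends, and leave each vertex at mutual angles of at least $72^\circ$. Dilate it by a large factor. Draw each probe as a regular pentagon of side $0.9$, with $p_x$ and $q_x$ at two non-adjacent corners and their wires leaving radially. Along every other edge, place points at equal arc distances lying between $0.89$ and $0.91$. Since the edges are long, the number of points on each can be given either parity.

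Consecutive points are at distance less than $0.92$. Any two other points are at distance at least $1.78\sin36^\circ>1.04$. Around each point $x_v$, including the vertices, take a *trap* of radius $0.01$. Set
$$z(x)=\sum_v\lambda_v\,\phi(x-x_v),$$
where $\phi\ge0$ is smooth, has integral 1 and is supported in $B(0,0.01)$.

A trap holds at most one disk. Consecutive traps cannot both be occupied, and there is no other constraint. The occupation numbers $n_v$ thus have the weight $\prod\lambda_v^{n_v}$, subject to this exclusion. Given the $n_v$, the positions are independent with density $\phi$. The density in trap $v$ is $\langle n_v\rangle\phi(x-x_v)$.

We identify the spin at a vertex with $2n_v-1$. By rule (d), the chain of traps along each edge can be made to produce the required pair coupling. Rule (e), with $c=c_x$, gives two sets of activities for the three other corners of each pentagon. The first set produces the coupling $-Jp_xq_x$ and the second produces $+Jp_xq_x$. The chains and pentagons also produce fields on the vertex spins. We bring the total field on each vertex to its required value by choosing the activity of its trap.

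This defines bounded activities $z$ and $z'$, which differ only on the pentagons. From $\nu$ and $\nu'$ we obtain pure phases $P$ and $P'$ of hard disks.

*Step 5. The densities agree.* The trap of a labelled spin is occupied with probability $1/2$ in both states. Every other trap belongs to the network which replaces one coupling of Step 3. If that coupling is not a probe, the conditional law of the trap given the labelled spins is the same in $P$ and $P'$, and it depends only on the spins of the coupling. By $(\ast)$ the mean occupations agree. For a probe they agree by $(\ast)$ and rule (e). Hence $\rho=\rho'$.

*Step 6. Conclusion.* By rule (e), each pentagon contributes at least a fixed positive amount to $\int(z-z')^2$. For $d=2$, the choices $S=\{0\}$ and $S=\{0\}\times\mathbb Z$ give the two assertions.

For $d\ge3$, place a copy of the construction, with $d$-dimensional traps, in each plane $\mathbb R^2\times\{2k\}$, $k\in\mathbb Z^{d-2}$. The planes do not interact, and the product of their pure phases is pure. For the first assertion take $S=\{0\}$ in one plane and $S=\emptyset$ in the others. For the second take the whole line in every plane. QED

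### B. A chiral fluid

The potentials of Theorem IV are infinite between the traps. We now show that this is not the cause of non-uniqueness.

**Theorem V.** *For every $d\ge2$ there is a soft interaction, invariant under all isometries of $\mathbb R^d$, which has two distinct pure phases of equal density at $z=1$. By Theorem III, it admits two pure phases with different bounded potentials and the same density.*

*Proof.* Call a set $m\subset\omega$ of $d+1$ particles, with centroid $c$, a *group* if $m\subset B(c,1)$ and $\omega\cap B(c,5)=m$. Distinct groups are disjoint. The *skeleton* of $\omega$ is obtained by replacing each group by its centroid. A group is a *molecule* if no other point of the skeleton lies within distance 10 of $c$. This property depends only on $\omega\cap B(c,17)$.

Order the particles of a molecule by their distance to $c$. Its *chirality* $\chi=\pm1$ is the orientation of the resulting simplex. On the null set where this is undefined, put $\chi=0$. With $R_0=400\sqrt d$ and two large constants $\mu_0$ and $I$, define
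$$W=-\mu_0\,\#\{\text{molecules}\}-I\,\#\{\text{pairs of molecules with }\chi\chi'=1,\ |c-c'|\le R_0\}.$$
This interaction is invariant under isometries and has finite range. Since the centroids of molecules are at least 10 apart, $\kappa$ is bounded above and away from zero.

Apply an orthogonal transformation to one molecule, about its centroid. All the other particles are at distance at least 9 from $c$. Any other group, before or after the transformation, thus has its centroid at distance at least 8 from $c$ and is unaffected. So the skeleton and the centroids of the molecules are unchanged. Write the Poisson measure as an integral over the coordinates of the molecules centred in a bounded set and over the remaining particles. The domain of integration and the Lebesgue measure are both invariant. Hence these transformations preserve the Poisson measure.

*Chiral order.* We follow the percolation method of Georgii and Häggström [20]. Take a torus tiled by cubes of side 200, and call a cube *occupied* if it contains the centroid of a molecule.

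Let $o$ be the centre of a cube $\Delta$, and condition on the configuration outside $B(o,40)$. This fixes all the molecules with centroid outside $\Delta$. All the configurations in $B(o,40)$ which leave $\Delta$ unoccupied have the same energy. Those made of exactly $d+1$ particles, all in $B(o,\frac12)$, have an energy lower by at least $\mu_0$. They have a Poisson probability $p_0>0$ which depends only on $d$. So $\Delta$ is unoccupied with conditional probability at most $e^{-\mu_0}/p_0$. The occupied cubes therefore dominate a Bernoulli field of parameter $1-e^{-\mu_0}/p_0$.

Let $\chi_\Delta$ be the chirality of the molecule of $\Delta$ whose centroid is lexicographically first, with $\chi_\Delta=0$ if there is none. Condition on the configuration up to reflections of individual molecules in the hyperplanes $\{x_1=c_1\}$. The chiralities then form a ferromagnetic Ising model in zero field, in which molecules of adjacent cubes are coupled. Its two-point function is the connection probability of the random-cluster model, and that model dominates bond percolation of parameter $\tanh(I/2)$ [21].

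Thus $\langle\chi_\Delta\chi_{\Delta'}\rangle$ is at least the probability that $\Delta$ and $\Delta'$ are connected in a Bernoulli site–bond percolation. Both parameters tend to 1 as $\mu_0,I\to\infty$. By the Peierls argument for planar percolation, we can fix $\mu_0$ and $I$ so that this probability exceeds $1/2$ for any two cubes of a coordinate plane, once the torus is large enough.

A limit of the torus measures is a Gibbs state with $\langle\chi_\Delta\chi_{\Delta'}\rangle\ge1/2$ for all these pairs. If $\chi_\Delta$ had mean zero in almost every pure component, this correlation would tend to 0 as $\Delta'\to\infty$, by the backward martingale theorem. Hence there is a pure phase $P$ with $\langle\chi_\Delta\rangle_P\ne0$.

*The second phase.* Let $\Pi$ reflect every molecule in its hyperplane $\{x_1=c_1\}$. Let $\Pi_\Lambda$ reflect only those with centroid in $\Lambda$. Given a ball $D$, take a much larger concentric ball $\Lambda$.

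Since $\Pi_\Lambda$ preserves the Poisson measure, $\Pi_\Lambda P$ has the density $\exp(W-W\circ\Pi_\Lambda)$ with respect to $P$. This density depends only on particles near $\partial\Lambda$, so $\Pi_\Lambda P$ satisfies the DLR condition in $D$. Reflecting the remaining molecules involves only particles far from $D$, and preserves this condition. So $P'=\Pi P$ is a Gibbs state. It is pure because $\Pi$ is local. It differs from $P$ because $\chi_\Delta$ changes sign.

Finally, rotating about their centroids the molecules centred in a bounded set preserves both $W$ and the Poisson measure. It therefore preserves $P$ and $P'$. Since $d\ge2$, averaging over the rotations spreads each particle of a molecule uniformly over a sphere centred at $c$. These spheres, and the particles outside the molecules, are unchanged by $\Pi$. Hence $P$ and $P'$ have the same density. QED

## V. SUMMARY AND ADDITIONAL COMMENTS

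The finite-volume theorem of Ref. [3] states that $\log\Xi$ and the free energy are strictly convex Legendre transforms of each other, so that the density determines the potential. In an infinite volume, strict convexity is replaced by (3.1). Uniqueness holds for $d=1$ and fails for every $d\ge2$. Two activities with the same density differ at most at surface order in the sense of (3.2), and hard spheres attain this order.

For soft interactions the duality takes the form (3.5)–(3.6). By (3.6), two distinct pure phases have distinct functionals $\mathcal A_P$, even when their densities are identical. The free energy of a local perturbation of an infinite fluid is thus a functional of the density *and of the phase*.

There is no conflict with the finite-volume theorem. A pure phase is a limit of finite systems with suitable boundary conditions [11], and for hard spheres a boundary condition is an external potential near the boundary. Theorem IV then gives two sequences of finite systems whose densities converge locally to the same limit, while their potentials differ by a fixed amount near the origin. No estimate of the local potential in terms of the local density can therefore hold uniformly in the volume, even if the density is known on a window whose size tends to infinity.

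Our results are limited to interactions of finite range. The hard-sphere example uses potentials which take the value $+\infty$, and the example with bounded potentials uses a many-body interaction. We have not decided whether uniqueness fails for hard spheres with bounded potentials.

## APPENDIX: EXACT TRANSFORMATIONS

**Lemma.** *In a locally finite spin model, replace some couplings by networks of bounded size, each with its own new variables. Suppose that summing over these variables restores the original Boltzmann factors up to constants. Given a Gibbs state of the old model, draw the new variables of each network independently, with their Boltzmann weights conditioned on the old variables. The result is a Gibbs state of the new model. It is pure if the old state is pure.*

*Proof.* Take a finite set of old variables, together with the new variables of all the networks which touch them. Their conditional law, given all the other variables, is proportional to the product of the new weights. Every finite set of variables is contained in such a set, which gives the DLR condition.

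The new variables are local functions of the old ones and of independent random numbers. It remains to note that a product of measures which are trivial at infinity is trivial at infinity. Indeed, for a product of local observables, the conditional expectation given the exterior of a large box factorizes, and each factor converges to a constant. QED

**(a) Copies.** Let $X$ be a product of spins. If $\tanh G=\tanh G'\tanh G''$, then
$$\sum_{t'}e^{G'tt'+G''t'X}\propto e^{GtX}.$$
Any $G'>|G|$ may be chosen. In particular, a positive pair coupling can be subdivided so that prescribed segments have a common, sufficiently large value.

**(b) Crossings.** Let $t_1,\dots,t_4$ be in cyclic order around a new spin $t_0$, and let $G>0$. Choose $G_1,G_2,G_3$ such that
$$\cosh4G_2=e^{4G},\qquad G_1+G_3=2G_2,\qquad\cosh(G_1-G_3)=e^{2G}.$$
Then
$$\sum_{t_0}e^{t_0(G_1t_1t_2+G_2t_2t_3+G_3t_3t_4+G_2t_4t_1)}=2e^{2G}\,e^{Gt_1t_3+Gt_2t_4}.$$
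Indeed, with $X=t_1t_3$ and $Y=t_2t_4$, the left side is $2\cosh(G_1+G_2X+G_2Y+G_3XY)$. It equals $2e^{4G}$, $2e^{2G}$ or $2$ when $X+Y=2$, $0$ or $-2$. The four triples occupy four disjoint sectors, so the network is planar.

**(c) Triples.** Join a new spin $w$ to $t_1,t_2,t_3$. By symmetry,
$$\log\sum_we^{Cw(\pm1+t_1+t_2+t_3)}=k_0+k_1\sum_i t_i+k_2\sum_{i<l}t_it_l+k_3t_1t_2t_3 .$$
Evaluation at the four values of $t_1+t_2+t_3$ gives
$$8k_3=\pm(\log\cosh4C-4\log\cosh2C).$$
The bracket vanishes at $C=0$ and tends to $-\infty$ as $C\to\infty$, so $k_3$ takes every real value. The terms in $k_1$ and $k_2$ are cancelled by fields and by pair couplings along the sides of the triangle. The network is planar.

**(d) Chains.** A positive function $Z(t,t')$ of two spins is a constant times the exponential of two fields and of a coupling $Gtt'$, where
$$e^{4G}=\frac{Z(+,+)Z(-,-)}{Z(+,-)Z(-,+)}.$$
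Join two vertex traps by a chain of $k\ge2$ traps of activity $\zeta$. The partition function $Z_k$ of a free chain is a polynomial in $\zeta$ of degree $\lceil k/2\rceil$, with $Z_k(0)=1$. We have $e^{4G}=Z_kZ_{k-2}/Z_{k-1}^2$. As $\zeta\to\infty$, this tends to $\infty$ if $k$ is odd and to $0$ if $k$ is even. So every $G>0$ is obtained for any odd $k$, and every $G<0$ for any even $k$.

**(e) Pentagons.** Let the corners be $p,v_0,q,v_2,v_1$ in cyclic order. Give $v_0$ the activity $\zeta$, and give $v_1,v_2$ the activity $\xi$. Summing over these three traps yields
$$\big[1+\zeta(1-n_p)(1-n_q)\big]\,\big[1+\xi(1-n_p)+\xi(1-n_q)\big].$$
With $\alpha=\zeta/(1+\zeta)$ and $\gamma=\xi/(1+\xi)$, the coupling $G$ between $p$ and $q$ satisfies $e^{4G}=(1-\gamma^2)/(1-\alpha)$. If the spins $p,q$ have mean zero and correlation $c$, then
$$4\langle n_{v_0}\rangle=(1+c)\alpha,\qquad 4\langle n_{v_1}\rangle=4\langle n_{v_2}\rangle=F_c(\gamma):=\frac{(1+c)\gamma}{1+\gamma}+(1-c)\gamma.$$

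Let $c\in[\frac16,\frac27]$, and note that $e^{4J}=25/9$. We look for $(\alpha,\gamma)$ with coupling $-J$ and $(\alpha',\gamma')$ with coupling $+J$, which give the same occupations at the correlations $c$ and $-c$ respectively. The equations are
$$\frac{1-\gamma^2}{1-\alpha}=\frac9{25},\qquad(1+c)\alpha=(1-c)\alpha',\qquad F_c(\gamma)=F_{-c}(\gamma'),\qquad\frac{1-\gamma'^2}{1-\alpha'}=\frac{25}9.$$

Take $\alpha'\in[0,1)$ as a parameter. The second equation gives $\alpha\le\frac57\alpha'$. The first gives $\gamma$, with $1-\gamma^2\ge\frac{18}{175}$. The function $F_{-c}$ is increasing, vanishes at 0 and is at least $F_c$. The third equation thus has a unique solution $\gamma'\in(0,\gamma]$, which depends continuously on $\alpha'$. The left side of the last equation is less than 1 at $\alpha'=0$ and tends to $\infty$ as $\alpha'\to1$. So the system has a solution.

For this solution,
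$$\tfrac9{25}\cdot\tfrac{18}{175}\le1-\alpha'\le\tfrac9{25}.$$
All four activities are therefore bounded uniformly in $c$, and so are the fields which they produce. Moreover
$$\zeta'-\zeta\ge\alpha'-\alpha\ge\tfrac27\cdot\tfrac{16}{25}>\tfrac16.$$
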